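\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\calclayout

\newcommand{\F}{\mathcal F}
\newcommand{\Rf}{\mathcal R}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\Sp}{\mathcal S}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\theenumi}{\alph{enumi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Sharp extrapolation]{Sharp extrapolation for generalized reverse
H\"older weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given any two Young functions and any two exponents $0<p_0,p<\infty$, we
find a necessary and sufficient condition for weighted $L^{p_0}$
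inequalities with weights in the first Orlicz reverse H\"older class to
extrapolate to $L^p$ inequalities with weights in the second. For $p<p_0$
this solves a problem of Anderson, Cruz-Uribe and Moen: the weights that
can be reached form exactly one explicit Orlicz class. For $p>p_0$ we
enlarge their classes, characterize all the weights that can be reached,
and show that a largest Orlicz class exists only in the classical case.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Extrapolation, which goes back to Rubio de Francia~\cite{RdF}, turns a
weighted inequality for one exponent into weighted inequalities for a range
of exponents. See~\cite{CMP} for the classical theory and~\cite{CMM,N} for
later extensions to general function spaces.

Here we are concerned with weights defined by reverse H\"older
inequalities. Write $w_Q=\fint_Qw\,dx$. For $1<s<\infty$, $RH_s$ consists
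of the weights such that $(\fint_Qw^s\,dx)^{1/s}\lesssim w_Q$ for all cubes
$Q$. We also set $RH_1=A_\infty=\bigcup_{s>1}RH_s$. If $p_0<q_0$, an
$L^{p_0}$ inequality for all weights in $RH_{(q_0/p_0)'}$ implies the $L^p$
inequality for all weights in $RH_{(q_0/p)'}$, $0<p<q_0$. This follows from
the limited range theorem of Auscher and Martell~\cite{AM};
see~\cite[Theorem~1.1]{ACM} and, independently, \cite{MP}.

Anderson, Cruz-Uribe and Moen~\cite{ACM} considered the finer scale of
classes $RH_\Psi$, where $\Psi$ is a Young function, defined by
\[ [w]_{RH_\Psi}=\sup_Q\frac{\|w\|_{\Psi,Q}}{w_Q}<\infty. \]
(Classes of this kind, defined differently, originate in~\cite{HSV}. Our
notation is explained in Section~\ref{sec:weights}.) Fix $0<p_0<\infty$ and
a Young function $\Psi_0$. The hypothesis on a family $\F$ of pairs of
functions is that, for some non-decreasing function $N$,
\begin{equation}\label{hyp}
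\|f\|_{L^{p_0}(v)}\le N([v]_{RH_{\Psi_0}})\|g\|_{L^{p_0}(v)},
\qquad (f,g)\in\F,\quad v\in RH_{\Psi_0}.
\end{equation}
Let $W_p=W_p(p_0,\Psi_0)$ be the set of all weights $w$ such that every
family satisfying~\eqref{hyp} also satisfies, for some constant $C$,
\begin{equation}\label{concl}
\|f\|_{L^p(w)}\le C\|g\|_{L^p(w)},\qquad (f,g)\in\F.
\end{equation}
In this notation their main result, \cite[Theorem~1.2]{ACM}, reads as
follows.

\begin{theorem}[Anderson, Cruz-Uribe, Moen]\label{thm:ACM}
Let $p_0<p<q_0$, $s_0=(q_0/p_0)'$ and $s=(q_0/p)'$. If $\Psi_0\in B_{s_0}$
and $\Psi(t)=\Psi_0(t^{s/s_0})$, then $RH_\Psi\subset W_p$.
\end{theorem}

They also showed that $RH_\infty\subset W_{q_0}$, and they left the range
$p<p_0$ open \cite[Theorem~3.5 and Remark~3.7]{ACM}. We know of no later
improvement of these results.

Our aim is to determine $W_p$, and the classes $RH_\Psi$ contained in it,
for every $p$ and with no assumption on $\Psi_0$. We begin with individual
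weights.

\begin{theorem}\label{thm:weights}
Let $0<p_0,p<\infty$ and let $\Psi_0$ be any Young function.
\begin{enumerate}
\item If $p\le p_0$, then $W_p=RH_{\Psi_p}$, where
\[ \Psi_p^{-1}(t)=\Psi_0^{-1}(t)^{p/p_0}\,t^{1-p/p_0}. \]
\item If $p>p_0$, then $w\in W_p$ if and only if the operator
\[ \M_wh(x)=\sup_{Q\ni x}\frac{\|hw\|_{\Psi_0,Q}}{w_Q} \]
is bounded on $L^{(p/p_0)'}(w)$. Moreover, $W_p$ is non-empty if and only
if $\Psi_0\in B_{(p/p_0)'}$.
\end{enumerate}
\end{theorem}

For classes of weights, one condition covers all exponents:
\begin{equation}\label{E}
\Big(\frac{\Psi^{-1}(t)}{t}\Big)^{\frac1p}
\Big(\frac{t}{\Psi_0^{-1}(t)}\Big)^{\frac1{p_0}}
\in L^r\Big((1,\infty),\frac{dt}t\Big),
\qquad \frac1r=\Big(\frac1{p_0}-\frac1p\Big)_+ .
\end{equation}
Young functions of quite different growth can define the same class, so a
converse has to take self-improvement into account. For $0<\eps\le1$ define
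the Young function $\Gamma_\eps=\Gamma_{\eps,\Psi}$ by the recursion
\begin{equation}\label{Gamma}
\Gamma_\eps(t)=\Psi(t)+\sum_{k\ge0:\ 2^k<t}
\Gamma_\eps(2^k)\,\Psi\big(\eps(2^{-k}t-1)\big).
\end{equation}
We will prove the following form of Gehring's lemma:
$RH_\Psi=\bigcup_\eps RH_{\Gamma_\eps}$.

\begin{theorem}\label{thm:classes}
Let $0<p_0,p<\infty$ and let $\Psi_0,\Psi$ be any Young functions.
\begin{enumerate}
\item If $\Psi$ satisfies~\eqref{E}, then $RH_\Psi\subset W_p$.
\item $RH_\Psi\subset W_p$ if and only if, for every $0<\eps\le1$,
\eqref{E} holds with $\Gamma_{\eps,\Psi}$ in place of $\Psi$.
\end{enumerate}
When $RH_\Psi\subset W_p$, the constant in~\eqref{concl} depends on
$w\in RH_\Psi$ only through an upper bound for $[w]_{RH_\Psi}$.
\end{theorem}

Part (a) contains Theorem~\ref{thm:ACM}; see Remark~\ref{rem:ACM}.

\medskip

We give two applications. The first is the sharp result for logarithmic
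classes. We take $a,b>1$ below, since by Corollary~\ref{cor:classical} the
other values give the classical classes $RH_{s_0}$ and $RH_s$.

\begin{corollary}\label{cor:log}
Let $0<p_0<q_0<\infty$ and $a>1$, and suppose that
$\Psi_0(t)\approx t^{(q_0/p_0)'}\log(e+t)^{-a}$.
\begin{enumerate}
\item Let $0<p<q_0$, $b>1$, $\Psi(t)\approx t^{(q_0/p)'}\log(e+t)^{-b}$
and $\theta=\frac{1/p_0-1/q_0}{1/p-1/q_0}$. Then $RH_\Psi\subset W_p$ if
and only if
\[ b\le\theta a\quad\text{when }p\le p_0,\qquad
   b-1<\theta(a-1)\quad\text{when }p>p_0. \]
\item Let $\Psi(t)\approx\exp(t^\alpha)$, $\alpha>0$. Then
$RH_\Psi\subset W_{q_0}$ if and only if $\alpha(a-1)(q_0/p_0-1)>1$.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:ACM} corresponds to $b=a$. For $p>p_0$ we have $\theta>1$,
so that value is never optimal. For $p<p_0$ we have $\theta<1$, so the
literal extension of Theorem~\ref{thm:ACM} to this range is false. At the
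endpoint $p=q_0$, $RH_\infty$ can be replaced by exponential classes.

Second, one may ask whether the maximal inequality in
Theorem~\ref{thm:weights}(b) can be replaced by a reverse H\"older
condition, as in part (a). Outside the classical scale it cannot.

\begin{theorem}\label{thm:largest}
Let $p>p_0$. Among the classes $RH_\Psi$ contained in $W_p$ there is one
that contains all the others if and only if $RH_{\Psi_0}=RH_{s_0}$ for some
$1\le s_0<(p/p_0)'$. In particular, for any other $\Psi_0$ the set $W_p$ is
not of the form $RH_\Psi$.
\end{theorem}

The paper is arranged as follows. Section~\ref{sec:weights} collects the
background on Young functions and weights and proves the self-improvement
results. In Section~\ref{sec:extrap} we prove Theorems~\ref{thm:weights}
and~\ref{thm:classes}. The new tool for $p<p_0$ is the operator in
Lemma~\ref{lem:S}. Section~\ref{sec:appl} contains the proofs of
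Corollary~\ref{cor:log} and Theorem~\ref{thm:largest}.

We work in $\R^n$, and cubes have sides parallel to the axes. The symbols
$\lesssim$ and $\approx$ denote inequality and equality up to constant
factors. Between Young functions, or their inverses, they refer to $t\ge1$.

\section{Young functions and reverse H\"older weights}\label{sec:weights}

\subsection*{Preliminaries}
A weight is a locally integrable function that is positive almost
everywhere. We write $w(E)=\int_Ew\,dx$ and
$\langle h\rangle^w_Q=w(Q)^{-1}\int_Q|h|w\,dx$. A family $\F$ consists of
pairs of non-negative measurable functions, neither of them zero almost
everywhere. As in~\cite{ACM,CMP}, an inequality for $\F$ is asserted only
for the pairs that make its left side finite.

A Young function is a continuous, convex, strictly increasing function
$\Psi$ on $[0,\infty)$ with $\Psi(0)=0$ and $\Psi(t)/t\to\infty$ as
$t\to\infty$. Equivalently, $\Psi^{-1}$ is a concave increasing bijection
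of $[0,\infty)$ with $\Psi^{-1}(t)=o(t)$. Geometric means of concave
functions are concave, so $\Psi_p$ in Theorem~\ref{thm:weights} is a Young
function. Set
\[ \|f\|_{\Psi,Q}=\inf\Big\{\lambda>0:\fint_Q\Psi(|f|/\lambda)\,dx\le1\Big\}.
\]
Dividing $\Psi$ by a constant changes this norm and $\Psi^{-1}$ by bounded
factors, so we assume $\Psi(1)=1$ unless we say otherwise. Then
$\fint_Q|f|\le\|f\|_{\Psi,Q}\le\|f\|_{L^\infty(Q)}$, and
$\|\chi_E\|_{\Psi,Q}=1/\Psi^{-1}(|Q|/|E|)$ for $E\subset Q$. By convexity,
if $T\ge0$ is a function and $m\ge1$, then
\begin{equation}\label{point}
|f|\le\lambda\Psi^{-1}(T)\text{ on }Q,\quad\fint_QT\,dx\le m
\quad\Longrightarrow\quad\|f\|_{\Psi,Q}\le m\lambda .
\end{equation}
Applying this to $\Theta$ with $T=1+\Psi(w/\|w\|_{\Psi,Q})$, we see that
\begin{equation}\label{incl}
\Psi^{-1}\lesssim\Theta^{-1}\quad\Longrightarrow\quad
RH_\Psi\subset RH_\Theta .
\end{equation}
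The complementary function $\bar\Psi(y)=\sup_{t\ge0}(yt-\Psi(t))$ satisfies
\begin{gather}
t\le\Psi^{-1}(t)\bar\Psi^{-1}(t)\le2t,\qquad t>0,\label{compl}\\
\|f\|_{\Psi,Q}\le\sup_G\fint_Q|f|G\,dx\le2\|f\|_{\Psi,Q},\label{dual}
\end{gather}
where $G$ runs over the bounded non-negative functions with
$\|G\|_{\bar\Psi,Q}\le1$; see~\cite{RR}.

For $1\le s<\infty$, $\Psi\in B_s$ means that
$\int_1^\infty\Psi(t)t^{-s-1}\,dt<\infty$. Thus $B_1$ is empty, and
$\Psi\in B_s$ implies $\Psi(t)\lesssim t^s$ and so $RH_s\subset RH_\Psi$.
By monotonicity and Fubini's theorem,
\begin{equation}\label{Bs}
\Psi\in B_s\iff\sum_{j\ge0}\Psi(2^j)2^{-js}<\infty
\iff\int_1^\infty\frac{dt}{\Psi^{-1}(t)^s}<\infty .
\end{equation}
We use two known results. The first is Gehring's lemma~\cite{G}:
$RH_s=\bigcup_{\eta>0}RH_{s+\eta}$. The second is due to P\'erez~\cite{P};
see~\cite{LL} for the removal of a doubling assumption.

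\begin{theorem}\label{thm:perez}
Let $1<s<\infty$. The operator $M_\Psi f(x)=\sup_{Q\ni x}\|f\|_{\Psi,Q}$ is
bounded on $L^s(\R^n)$ exactly when $\Psi\in B_s$.
\end{theorem}

We also need a quantitative form of~\cite[Lemma~3.3]{ACM}.

\begin{lemma}\label{lem:Ainf}
If $[w]_{RH_\Psi}\le K$, then $w\in A_\infty$. There are $c\in(0,1)$ and
$D$, depending only on $n,\Psi,K$, such that for every cube $Q$,
\[ |\{x\in Q:w(x)>w_Q/2\}|\ge c|Q|,\qquad w(2Q)\le Dw(Q). \]
\end{lemma}

\begin{proof}
Let $E\subset Q$ have positive measure and put $t=|Q|/|E|$. Jensen's
inequality on $E$ gives $\Psi\big(w(E)/(K|E|w_Q)\big)\le t$, that is,
$w(E)/w(Q)\le K\Psi^{-1}(t)/t$. Hence there is $c\in(0,1)$ such that
$|E|\le c|Q|$ implies $w(E)\le w(Q)/4$. This is one of the equivalent forms
of the $A_\infty$ condition~\cite{CF}. The set $\{x\in Q:w>w_Q/2\}$ carries
at least half of $w(Q)$, which gives the first inequality. For the second,
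take $E=Q\setminus(1-c)^{1/n}Q$ and iterate.
\end{proof}

\subsection*{Self-improvement}
Fix $\Psi$ and $0<\eps\le1$. The sum in~\eqref{Gamma} is a locally finite
sum of positive multiples of the convex functions
$\Psi(\eps(2^{-k}t-1)_+)$. So $\Gamma_\eps$ is a Young function,
$\Gamma_\eps\ge\Psi$ and $\Gamma_\eps(1)=1$. By induction, $\Gamma_\eps$
increases with $\eps$. Put $u_j=\Gamma_\eps(2^j)$ for $j\ge0$ and
$\psi_i=\Psi(\eps(2^i-1))$ for $i\ge1$. Then
\begin{equation}\label{renewal}
u_j=\Psi(2^j)+\sum_{k=0}^{j-1}u_k\psi_{j-k},
\end{equation}
and by convexity and monotonicity,
\[ u_{j+1}\ge2u_j,\qquad
\Psi(\eps2^{i-1})\le\psi_i\le\Psi(\eps2^i)\le\eps\Psi(2^i). \]
The next proof combines the level set argument of~\cite{CF,G} with the
renewal equation~\eqref{renewal}.

\begin{theorem}\label{thm:gehring}
Given $K\ge1$, there are $\eps$ and $C$, depending only on $n,\Psi,K$, such
that $[w]_{RH_\Psi}\le K$ implies $[w]_{RH_{\Gamma_\eps}}\le C$.
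Consequently $RH_\Psi=\bigcup_{0<\eps\le1}RH_{\Gamma_\eps}$.
\end{theorem}

\begin{proof}
Take $c$ from Lemma~\ref{lem:Ainf} and let $\eps=2^{-n-3}c/K$. Fix $Q$; we
may assume $w_Q=1$. For $k\ge0$ let $\Omega_k$ be the union of the maximal
dyadic subcubes $P$ of $Q$ with $w_P>2^k$, and let $\mu_k=|\Omega_k|/|Q|$.
These cubes satisfy $w_P\le2^{k+n}$, the sets $\Omega_k$ decrease, and
$w\le2^k$ a.e.\ on $Q\setminus\Omega_k$.

Lemma~\ref{lem:Ainf}, applied to the maximal cubes of $\Omega_{k+i}$, gives
\[ c|\Omega_{k+i}|\le|\{x\in\Omega_k:w(x)>2^{k+i-1}\}|. \]
Since $\Psi(2t)\ge2\Psi(t)$, we have
$\sum_{i:\,2^i<y}\psi_i\le2\Psi(\eps y)$. Summing over the maximal cubes
$P$ of $\Omega_k$, we get
\begin{multline*}
c\sum_{i\ge1}\psi_i|\Omega_{k+i}|
\le2\sum_P\int_P\Psi(\eps2^{1-k}w)\,dx\\
\le2\sum_P\int_P\Psi\Big(2^{n+1}\eps K\frac{w}{Kw_P}\Big)\,dx
\le2^{n+2}\eps K|\Omega_k|.
\end{multline*}
The last step uses convexity and $2^{n+1}\eps K\le1$. Thus
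\begin{equation}\label{levels}
\sum_{i\ge1}\psi_i\mu_{k+i}\le\tfrac12\mu_k,\qquad k\ge0.
\end{equation}

Fix an integer $l$ with $\eps2^{l-1}\ge1$, so that $\Psi(2^j)\le\psi_{j+l}$
for $j\ge0$. By~\eqref{renewal} and~\eqref{levels}, the finite sums
$U_J=\sum_{j=0}^Ju_j\mu_{j+l}$ satisfy
\[ U_J\le\sum_{j\ge0}\psi_{j+l}\mu_{j+l}
+\sum_{k=0}^Ju_k\sum_{i\ge1}\psi_i\mu_{k+l+i}\le\tfrac12+\tfrac12U_J . \]
Hence $U_J\le1$ for all $J$. Splitting $Q$ into the sets where $w\le2^l$
and where $2^{j+l}<w\le2^{j+l+1}$, $j\ge0$, we find
\[ \fint_Q\Gamma_\eps(2^{-l-1}w)\,dx\le1+\sum_{j\ge0}u_j\mu_{j+l}\le2. \]
So $\|w\|_{\Gamma_\eps,Q}\le2^{l+2}$. Finally,
$RH_{\Gamma_\eps}\subset RH_\Psi$ because $\Gamma_\eps\ge\Psi$.
\end{proof}

The following weights show that Theorem~\ref{thm:gehring} is best possible.
Let $Q(t)$ be the closed cube of measure $t$ centered at the origin. Define
$\omega=\omega_{\eps,\Psi}$ to be $1$ on $Q(1)$ and $2^{-j}$ on
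$Q(u_j)\setminus Q(u_{j-1})$, $j\ge1$.

\begin{lemma}\label{lem:omega}
The weight $\omega$ is in $RH_\Psi$, and
\begin{equation}\label{omega}
\omega_{Q(t)}\approx\omega(x)\approx1/\Gamma_\eps^{-1}(t),
\qquad t\ge1,\quad x\in\partial Q(t).
\end{equation}
If $\omega\in RH_\Theta$ for a Young function $\Theta$, then
$\Gamma_\eps^{-1}\lesssim\Theta^{-1}$.
\end{lemma}

\begin{proof}
We claim that $\|\omega\|_{\Psi,Q}\lesssim\inf_Q\omega$ for every cube $Q$.
Write $Q_j=Q(u_j)$, let $J\ge0$ be least with $Q\subset Q_J$, and let
$m=J-1-2n$. On $Q$ we have $\omega\ge2^{-J}$, so it is enough to show that
$\|\omega\|_{\Psi,Q}\lesssim2^{-m}$.

If $m\le0$ or $Q\cap Q_m=\varnothing$, then $\omega\le2^{-m}$ on $Q$.
Otherwise $Q$ meets both $Q_m$ and the complement of $Q_{J-1}\supset4Q_m$,
so $|Q|\ge u_m$. By~\eqref{renewal},
\[ \int_{Q_{m-1}}\Psi(\eps2^{m-1}\omega)\,dx
\le\sum_{k=0}^{m-1}u_k\Psi(\eps2^{m-k-1})\le u_m\le|Q|. \]
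As $\omega\le2^{-m}$ off $Q_{m-1}$, we get
$\|\omega\|_{\Psi,Q}\le2^{1-m}/\eps+2^{-m}$. This proves the claim.

It follows that $\omega\in RH_\Psi$ and $\omega_Q\approx\inf_Q\omega$. This
gives~\eqref{omega}, because $2^{j-1}<\Gamma_\eps^{-1}(t)\le2^j$ when
$u_{j-1}<t\le u_j$. If $\omega\in RH_\Theta$, then
\[ \frac1{\Theta^{-1}(t)}=\|\chi_{Q(1)}\|_{\Theta,Q(t)}
\le\|\omega\|_{\Theta,Q(t)}\lesssim\omega_{Q(t)}
\approx\frac1{\Gamma_\eps^{-1}(t)}.\qedhere \]
\end{proof}

We can now decide which Orlicz classes are classical. For related results
on $L\log L$ and Lorentz norms, see~\cite{CM}. Part (c) is needed only for
Theorem~\ref{thm:largest}; its proof is modeled on the truncation arguments
used for convolutions of heavy-tailed distributions~\cite{FK}.

\begin{corollary}\label{cor:classical}
Let $\Psi$ be a Young function and $1\le s<\infty$.
\begin{enumerate}
\item $RH_\Psi\subset RH_s$ if and only if $\Psi\notin B_s$.
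\item $RH_\Psi=RH_s$ if and only if $\Psi\notin B_s$ and
$\Psi\in B_{s+\eta}$ for all $\eta>0$.
\item If $RH_\Psi$ is none of the classes $RH_s$, $1\le s<\infty$, then
$\liminf_{t\to\infty}\Psi^{-1}(t)/\Gamma_\eps^{-1}(t)<\infty$ for some
$\eps$.
\end{enumerate}
\end{corollary}

\begin{proof}
We first note that if $z_j\ge0$ and $z_{j+k}\le z_jz_k$ for $j,k\ge0$, and
if $L\ge1$, then
\begin{equation}\label{submult}
\sum_{j\ge0}\Psi(2^j)z_j\le L,\quad\eps=\frac1{2L}
\quad\Longrightarrow\quad\sum_{j\ge0}u_jz_j\le2L.
\end{equation}
Indeed, by~\eqref{renewal} and $\psi_i\le\eps\Psi(2^i)$, each partial sum
$U$ of the last series satisfies $U\le L+\eps LU$.

(a) The case $s=1$ is Lemma~\ref{lem:Ainf}, so let $s>1$. Suppose
$\Psi\notin B_s$ and fix $\eps$. There is an integer $m$ with
$\sum_{i=1}^m\psi_i2^{-is}\ge1$. Since $u_j\ge\sum_{i=1}^m\psi_iu_{j-i}$
for $j\ge m$, induction gives $u_j2^{-js}\ge\min_{k<m}u_k2^{-ks}$ for all
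$j$. Thus $\Gamma_\eps(t)\gtrsim t^s$ for every $\eps$, and
$RH_\Psi\subset RH_s$ by Theorem~\ref{thm:gehring}.

If $\Psi\in B_s$, then~\eqref{submult} with $z_j=2^{-js}$ gives
$u_j=o(2^{js})$ for some $\eps$. By Lemma~\ref{lem:omega},
$\omega_{\eps,\Psi}\in RH_\Psi\setminus RH_s$.

(b) If $\Psi\in B_{s+\eta}$ for all $\eta>0$, then $RH_s\subset RH_\Psi$ by
Gehring's lemma. Conversely, if $RH_s\subset RH_\Psi$, then
$|x|^{-n/(s+\eta)}\in RH_\Psi\setminus RH_{s+\eta}$, so
$\Psi\in B_{s+\eta}$ by (a). Together with (a) this proves (b).

(c) Let $\sigma=\inf\{s:\Psi\in B_s\}$. By (b), either $\sigma=\infty$ or
$\Psi\in B_\sigma$. In both cases $\sigma>1$ and
$L=2+\sum_{j\ge0}\Psi(2^j)2^{-j\sigma}$ is finite, the sum being read as
$1$ if $\sigma=\infty$. Let $\eps=1/(2L)$.

Given $J\ge0$, choose $1<s<\sigma$ with
$\sum_{j\le J}\Psi(2^j)2^{-js}\le L-1$. The full series diverges, so there
are $m>J$ and $0<\vartheta\le1$ such that the sequence
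\[ z_j=2^{-js}\ \ (j<m),\qquad z_m=\vartheta2^{-ms},\qquad z_j=0\ \ (j>m) \]
satisfies $\sum_j\Psi(2^j)z_j=L$. Since $z_{j+k}\le z_jz_k$, we have
$\sum_ju_jz_j\le2L$. On the other hand, $\sum_{j>J}\Psi(2^j)z_j\ge1$. So
$u_j\le2L\Psi(2^j)$ for some $j>J$, and at $t=u_j$ we get
$\Psi^{-1}(t)\le2L\,2^j=2L\,\Gamma_\eps^{-1}(t)$. As $J$ is arbitrary, (c)
follows.
\end{proof}

\section{Extrapolation with Orlicz reverse H\"older weights}
\label{sec:extrap}

Replacing each pair $(f,g)$ by $(f^{p_0},g^{p_0})$ and $p$ by $p/p_0$, we
may assume throughout this section that $p_0=1$. Condition~\eqref{E} then
becomes
\begin{align}
\Psi^{-1}(t)^{1/p}\,t^{1-1/p}\le C_0\Psi_0^{-1}(t),\quad t\ge1,
&\qquad\text{if }p\le1,\label{Edown}\\
\int_1^\infty\frac{\Psi^{-1}(t)^{p'-1}}{\Psi_0^{-1}(t)^{p'}}\,dt<\infty,
&\qquad\text{if }p>1.\label{Eup}
\end{align}
Note that $C_0\ge1$, and that~\eqref{Edown} says
$\Psi^{-1}\lesssim\Psi_p^{-1}$.

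We use the Rubio de Francia algorithm in its usual form~\cite{CMP}. Let $S$
be a non-negative, positively homogeneous, countably subadditive operator
of norm at most $A$ on a weighted Lebesgue space. For $h\ge0$ put
$\Rf h=\sum_{k\ge0}(2A)^{-k}S^kh$. Then
\begin{equation}\label{RdF}
h\le\Rf h,\qquad\|\Rf h\|\le2\|h\|,\qquad S(\Rf h)\le2A\,\Rf h.
\end{equation}
The suprema defining our operators may be restricted to cubes with rational
vertices, so they are measurable.

\subsection*{Extrapolation to smaller exponents}
The maximal operator produces majorants that are bounded below on each cube
by a multiple of their average. We need majorants that are larger than this
where $w$ is large compared with its own average. The following operator
produces them.

\begin{lemma}\label{lem:S}
Let $[w]_{RH_\Psi}\le K$ and $\phi(t)=\max(1,\Psi(t)/t)$. There are
$\Lambda\ge K$ and $A$, depending only on $n,\Psi,K$, such that
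\[ Sh(x)=\sup_{Q\ni x}\ \phi\Big(\frac{w(x)}{\Lambda w_Q}\Big)^{1/2}
\langle h\rangle^w_Q \]
has norm at most $A$ on $L^2(w)$.
\end{lemma}

\begin{proof}
There are $3^n$ dyadic grids such that each cube $Q$ lies in a cube $P$
from one of them with $|P|\le C_n|Q|$; see~\cite{LN}. By
Lemma~\ref{lem:Ainf}, $w(P)\le D_1w(Q)$ with $D_1=D_1(n,\Psi,K)\ge1$. Hence
$w_P\le D_1w_Q$ and $\langle h\rangle_Q^w\le D_1\langle h\rangle_P^w$. Let
$\Lambda=4D_1K$. Since $\phi$ is non-decreasing, it suffices to bound, for
each grid $\D$, the operator
\[ S^\D h=\sup_{Q\in\D}\ \phi\Big(\frac{w}{4Kw_Q}\Big)^{1/2}
\langle h\rangle^w_Q\,\chi_Q . \]
By monotone convergence we may restrict the supremum to cubes of side at
most $2^m$, provided the bound does not depend on $m$.

We use principal cubes with two stopping conditions. Let $\Sp$ contain the
cubes in $\D$ of side $2^m$. For each $P\in\Sp$, add to $\Sp$ the maximal
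dyadic cubes $P'\subset P$ such that
\[ \langle h\rangle^w_{P'}>4\langle h\rangle^w_P
\qquad\text{or}\qquad w_{P'}<\tfrac14w_P , \]
and let $E_P$ be the part of $P$ that they do not cover. The cubes $P'$
satisfying the first condition have total $w$-measure at most $w(P)/4$. So
do those satisfying the second, because $w(P')\le w_P|P'|/4$ for them.
Therefore $w(E_P)\ge w(P)/2$. The sets $E_P$ are pairwise disjoint.

If $P$ is the smallest cube in $\Sp$ containing a given dyadic cube $Q$,
then $\langle h\rangle^w_Q\le4\langle h\rangle^w_P$ and $4w_Q\ge w_P$.
Hence
\[ (S^\D h)^2\le16\sum_{P\in\Sp}\big(\langle h\rangle^w_P\big)^2
\phi\Big(\frac{w}{Kw_P}\Big)\chi_P . \]
Since $t\phi(t)\le t+\Psi(t)$, the $RH_\Psi$ condition gives
\[ \int_P\phi\Big(\frac{w}{Kw_P}\Big)w\,dx
\le w(P)+Kw_P\int_P\Psi\Big(\frac{w}{Kw_P}\Big)dx\le(1+K)w(P). \]
The weighted dyadic maximal operator
$M^\D_wh=\sup_{Q\in\D}\langle h\rangle^w_Q\chi_Q$ has norm at most $2$ on
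$L^2(w)$. We conclude that
\begin{multline*}
\|S^\D h\|_{L^2(w)}^2
\le32(1+K)\sum_{P\in\Sp}\big(\langle h\rangle^w_P\big)^2w(E_P)\\
\le32(1+K)\|M^\D_wh\|_{L^2(w)}^2\le128(1+K)\|h\|^2_{L^2(w)}.
\end{multline*}
This is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}(a) for $p\le1$]
The case $p=1$ is~\eqref{incl}, whose proof gives
$[w]_{RH_{\Psi_0}}\lesssim[w]_{RH_\Psi}$. Let $p<1$, $[w]_{RH_\Psi}\le K$
and $(f,g)\in\F$. We may assume that $f,g\in L^p(w)$. Put
\[ h=\Big(\frac{f^p}{\|f\|^p_{L^p(w)}}
+\frac{g^p}{\|g\|^p_{L^p(w)}}\Big)^{1/2}, \]
and let $H=\Rf h$, formed with the operator $S$ of Lemma~\ref{lem:S}. Then
$\int H^2w\,dx\le8$ and $0<H<\infty$ a.e. Define
\[ v=wH^{-\beta},\qquad\beta=\frac2p-2>0. \]

We first show that $v\in RH_{\Psi_0}$. Fix a cube $Q$ and let
$\tau=w/(\Lambda w_Q)$. By~\eqref{RdF},
$H\ge(2A)^{-1}\phi(\tau)^{1/2}\langle H\rangle^w_Q$ on $Q$. In particular
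$v$ is integrable on $Q$. By Jensen's inequality,
\[ v_Q=w_Q\langle H^{-\beta}\rangle^w_Q
\ge w_Q\big(\langle H\rangle^w_Q\big)^{-\beta}. \]
Combining these two estimates, we have on $Q$
\[ v\le(2A)^\beta\Lambda\,v_Q\,\tau\,\phi(\tau)^{1-1/p}. \]
Let $T=\max(1,\Psi(\tau))$. Where $\tau\le1$ we have $T=1$ and
$\tau\phi(\tau)^{1-1/p}=\tau\le\Psi_0^{-1}(T)$. Where $\tau>1$,
\eqref{Edown} gives
\[ \tau\phi(\tau)^{1-1/p}=\Psi^{-1}(T)^{1/p}\,T^{1-1/p}
\le C_0\Psi_0^{-1}(T). \]
Also $\fint_QT\,dx\le2$, since $\Lambda\ge K$. By~\eqref{point},
\[ [v]_{RH_{\Psi_0}}\le K_1:=2C_0(2A)^\beta\Lambda. \]

Next, $g\le\|g\|_{L^p(w)}H^{2/p}$, and so
\[ \int gv\,dx\le\|g\|_{L^p(w)}\int H^2w\,dx\le8\|g\|_{L^p(w)}. \]
In the same way $\int fv\,dx<\infty$, so~\eqref{hyp} applies. Since
$f^pw=(fv)^p(H^2w)^{1-p}$, H\"older's inequality yields
\[ \|f\|_{L^p(w)}\le8^{1/p-1}\int fv\,dx
\le8^{1/p}N(K_1)\|g\|_{L^p(w)}.\qedhere \]
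\end{proof}

\subsection*{Extrapolation to larger exponents}
Here we follow the scheme of~\cite[Theorem~3.5]{ACM}. The improvement comes
from a different choice of the auxiliary Young function $B$.

\begin{proof}[Proof of Theorem~\ref{thm:classes}(a) for $p>1$]
Let $\rho(t)=\Psi_0^{-1}(t)/\Psi^{-1}(t)^{1/p}$, so that~\eqref{Eup} says
$\int_1^\infty\rho^{-p'}dt<\infty$. Fix $1<\kappa<p'$ and define
\[ B(y)=y^\kappa+\int_1^\infty\Big(\frac y{\rho(t)}-1\Big)_+dt . \]
By Fubini's theorem,
\[ \int_1^\infty\frac{B(y)}{y^{p'+1}}\,dy
\le\frac1{p'-\kappa}+\frac1{p'(p'-1)}\int_1^\infty\frac{dt}{\rho(t)^{p'}}
<\infty. \]
Since $B$ is also convex and increasing, it is finite everywhere, and it is
a Young function in $B_{p'}$. We do not normalize it. Concavity of
$\Psi_0^{-1}$ gives $\rho\le2\rho(t)$ on $[t,2t]$. Hence $B(4\rho(t))\ge t$,
that is,
\begin{equation}\label{Binv}
B^{-1}(t)\Psi^{-1}(t)^{1/p}\le4\Psi_0^{-1}(t),\qquad t\ge1.
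\end{equation}

Let $[w]_{RH_\Psi}\le K$ and $(f,g)\in\F$ with $f\in L^p(w)$. Choose
$h\ge0$ with $\|h\|_{L^{p'}}=1$ and $\|f\|_{L^p(w)}=\int fhw^{1/p}\,dx$.
Let $H=\Rf h$, formed with $M_B$ on $L^{p'}$ (Theorem~\ref{thm:perez}), and
let $v=Hw^{1/p}$.

Fix $Q$, and put $\lambda=\|H\|_{B,Q}$ and
$T=1+B(H/\lambda)+\Psi(w/(Kw_Q))$. Then $\fint_QT\,dx\le3$, and
by~\eqref{Binv}, $v\le4\lambda(Kw_Q)^{1/p}\Psi_0^{-1}(T)$ on $Q$.
Using~\eqref{point}, \eqref{RdF} and Lemma~\ref{lem:Ainf} in turn,
\[ \|v\|_{\Psi_0,Q}\le12\lambda(Kw_Q)^{1/p}
\lesssim(w_Q)^{1/p}\inf_QH
\lesssim\Big(\fint_Qw^{1/p}\,dx\Big)\inf_QH\le v_Q . \]
So $[v]_{RH_{\Psi_0}}\le K_2$, where $K_2$ depends on $w$ only through $K$.
By H\"older's inequality $\int fv\,dx\le2\|f\|_{L^p(w)}<\infty$, and
therefore
\[ \|f\|_{L^p(w)}\le\int fv\,dx\le N(K_2)\int gv\,dx
\le2N(K_2)\|g\|_{L^p(w)}.\qedhere \]
\end{proof}

\subsection*{Necessary conditions}
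A single family gives all the converse statements. Let $\F_0$ consist of the
pairs $(\chi_{2Q},\chi_Q)$ and the non-trivial pairs
\[ \Big(\sum_i\lambda_iF_i,\ \sum_i\lambda_i\chi_{Q_i}\Big). \]
Here the sums are finite, $\lambda_i\ge0$, and $F_i\ge0$ is a bounded
function supported in the cube $Q_i$ with $\|F_i\|_{\bar\Psi_0,Q_i}\le1$.
Pairs of this type, with Lebesgue norms, occur in a lemma of Grafakos and
Kalton~\cite{GK} and were treated by reverse H\"older extrapolation
in~\cite{CMN}. By~\eqref{dual},
$\int F_iv\,dx\le2[v]_{RH_{\Psi_0}}v(Q_i)$. Together with
Lemma~\ref{lem:Ainf}, this shows that $\F_0$ satisfies~\eqref{hyp}.

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
(a) The function $\Psi_p$ satisfies~\eqref{Edown}, so
$RH_{\Psi_p}\subset W_p$. Conversely, let $w\in W_p$. By~\eqref{compl},
\[ \bar\Psi_p^{-1}(t)\le\frac{2t}{\Psi_p^{-1}(t)}
=2\Big(\frac t{\Psi_0^{-1}(t)}\Big)^p\le2\bar\Psi_0^{-1}(t)^p,
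\qquad t>0. \]
Hence $\bar\Psi_0((y/2)^{1/p})\le\bar\Psi_p(y)$ for all $y\ge0$. If $G\ge0$
is bounded and $\|G\|_{\bar\Psi_p,Q}\le1$, then $F=(G/2)^{1/p}\chi_Q$
satisfies $\|F\|_{\bar\Psi_0,Q}\le1$. Inequality~\eqref{concl} for the pair
$(F,\chi_Q)$ gives $\int_QGw\,dx\le2C^pw(Q)$. By~\eqref{dual},
$[w]_{RH_{\Psi_p}}\le2C^p$.

\smallskip

(b) Suppose $\M_w$ has norm $A$ on $L^{p'}(w)$. Given $(f,g)\in\F$ with
$f\in L^p(w)$, choose $h\ge0$ of norm one in $L^{p'}(w)$ with
$\|f\|_{L^p(w)}=\int fhw\,dx$. Let $H=\Rf h$, formed with $\M_w$, and let
$v=Hw$. Then
\[ \|v\|_{\Psi_0,Q}\le2Aw_Q\inf_QH\le2Av_Q. \]
The last step of the previous proof now gives~\eqref{concl} with
$C=2N(2A)$.

For the converse we assume only that~\eqref{concl} holds for $\F_0$. Then
$w$ is doubling, so $M_wk(x)=\sup_{Q\ni x}\langle k\rangle^w_Q$ is bounded
on $L^{p'}(w)$. By monotone convergence, it suffices to find a uniform
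bound for $\M_wh$ when $h\ge0$, $hw$ is bounded, and the supremum is
restricted to finitely many cubes $Q_i$. In that case
\[ \M_wh=\sum_i\frac{\|hw\|_{\Psi_0,Q_i}}{w_{Q_i}}\chi_{E_i} \]
for some disjoint sets $E_i\subset Q_i$.

Let $G\ge0$ have norm one in $L^p(w)$, and put
$\lambda_i=w(Q_i)^{-1}\int_{E_i}Gw\,dx$. For every $k\ge0$,
\[ \int\sum_i\lambda_i\chi_{Q_i}\,kw\,dx
=\sum_i\langle k\rangle^w_{Q_i}\int_{E_i}Gw\,dx
\le\int(M_wk)Gw\,dx\lesssim\|k\|_{L^{p'}(w)}. \]
Thus $\|\sum_i\lambda_i\chi_{Q_i}\|_{L^p(w)}\lesssim1$. By~\eqref{dual}
there are $F_i$ as in the definition of $\F_0$ with
$\|hw\|_{\Psi_0,Q_i}\le2\fint_{Q_i}F_ihw\,dx$. Then, by~\eqref{concl},
\begin{multline*}
\int(\M_wh)Gw\,dx=\sum_i\lambda_i|Q_i|\,\|hw\|_{\Psi_0,Q_i}
\le2\int\sum_i\lambda_iF_i\,hw\,dx\\
\le2C\Big\|\sum_i\lambda_i\chi_{Q_i}\Big\|_{L^p(w)}\|h\|_{L^{p'}(w)}
\lesssim\|h\|_{L^{p'}(w)}.
\end{multline*}
So $\M_w$ is bounded on $L^{p'}(w)$.

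If $w\equiv1$, then $\M_w=M_{\Psi_0}$. Hence $\Psi_0\in B_{p'}$ implies
$1\in W_p$. Conversely, let $w\in W_p$ and let $x_0$ be a Lebesgue point of
$w$ with $0<w(x_0)<\infty$. The family $\F_0$ is invariant under
translations and dilations, so it satisfies~\eqref{concl}, with the same
constant, for all the weights $w(x_0+\delta\,\cdot)$, $\delta>0$. These
converge to $w(x_0)$ in $L^1_{\rm loc}$ as $\delta\to0$, and the functions
in $\F_0$ are bounded with compact support. So $\F_0$
satisfies~\eqref{concl} with the weight $1$. By what we just proved,
$M_{\Psi_0}$ is bounded on $L^{p'}$, and $\Psi_0\in B_{p'}$ by
Theorem~\ref{thm:perez}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}(b)]
If every $\Gamma_\eps$ satisfies~\eqref{E}, then part (a) and
Theorem~\ref{thm:gehring} give $RH_\Psi\subset W_p$, with the stated
dependence of the constant.

Conversely, suppose $RH_\Psi\subset W_p$ and fix $\eps$. By
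Lemma~\ref{lem:omega}, $\omega=\omega_{\eps,\Psi}$ is in $W_p$. If $p\le1$,
then $\omega\in RH_{\Psi_p}$ by Theorem~\ref{thm:weights}(a). So
$\Gamma_\eps^{-1}\lesssim\Psi_p^{-1}$ by Lemma~\ref{lem:omega}, which
is~\eqref{Edown} for $\Gamma_\eps$.

If $p>1$, then $\M_\omega\chi_{Q(1)}\in L^{p'}(\omega)$ by
Theorem~\ref{thm:weights}(b). For $t\ge1$ and $x\in\partial Q(t)$,
\eqref{omega} gives
\[ \big(\M_\omega\chi_{Q(1)}(x)\big)^{p'}\omega(x)
\gtrsim\Big(\frac{\Gamma_\eps^{-1}(t)}{\Psi_0^{-1}(t)}\Big)^{p'}
\frac1{\Gamma_\eps^{-1}(t)}. \]
Since $|Q(t)|=t$, integrating in $x$ yields~\eqref{Eup} for $\Gamma_\eps$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection*{Logarithmic and exponential classes}
For many Young functions there is no self-improvement, and then~\eqref{E}
is itself necessary.

\begin{lemma}\label{lem:stable}
Suppose that for some $L\ge1$ and all $j\ge1$,
\begin{equation}\label{stable}
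\sum_{k=0}^{j-1}\Psi(2^k)\Psi(2^{j-k})\le L\Psi(2^j).
\end{equation}
Then $RH_\Psi\subset W_p$ if and only if $\Psi$ satisfies~\eqref{E}.
\end{lemma}

\begin{proof}
Take $\eps=1/(2L)$. By~\eqref{renewal}, the bound $\psi_i\le\eps\Psi(2^i)$
and induction, $u_j\le2\Psi(2^j)$. Hence
$\Psi(t)\le\Gamma_\eps(t)\le\Psi(4t)$ for $t\ge1$, and so
$\Gamma_\eps^{-1}\approx\Psi^{-1}$. Now apply Theorem~\ref{thm:classes}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:log}]
Let $\delta_0=1/p_0-1/q_0$ and $\delta=1/p-1/q_0$, so that
$1/r=(\delta_0-\delta)_+$.

(a) Since $b>1$, we have
$\sum_{k=0}^{j-1}(k+1)^{-b}(j-k+1)^{-b}\lesssim(j+1)^{-b}$, which
gives~\eqref{stable}. Moreover,
\[ \Big(\frac{\Psi^{-1}(t)}t\Big)^{\frac1p}
\approx\frac{\log(e+t)^{b\delta}}{t^{1/q_0}},\qquad
\Big(\frac{\Psi_0^{-1}(t)}t\Big)^{\frac1{p_0}}
\approx\frac{\log(e+t)^{a\delta_0}}{t^{1/q_0}}. \]
So the function in~\eqref{E} is comparable to
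$\log(e+t)^{b\delta-a\delta_0}$. If $p\le p_0$, then~\eqref{E} means
$b\delta\le a\delta_0$. If $p>p_0$, it means
$b\delta-a\delta_0<\delta-\delta_0$. Since $\theta=\delta_0/\delta$, these
are the stated conditions.

(b) For $0\le k<j$,
\begin{align*}
2^{j\alpha}-2^{k\alpha}-2^{(j-k)\alpha}
&=(2^{k\alpha}-1)(2^{(j-k)\alpha}-1)-1\\
&\ge(2^{k\alpha}-1)(2^\alpha-1)-1,
\end{align*}
so~\eqref{stable} holds. The function in~\eqref{E} is comparable to
$\log(e+t)^{1/(\alpha q_0)-a\delta_0}$, and $1/r=\delta_0$. Thus~\eqref{E}
means $1/(\alpha q_0)<(a-1)\delta_0$.
\end{proof}

\subsection*{The largest class}
We again assume $p_0=1$, and we fix $p>1$. For $1\le s<\infty$ define $s^*$
by
\[ \frac1{s^*}=\frac1{p'}+\frac1{ps}. \]
Then $s^*\le s$, and $s\mapsto s^*$ is an increasing bijection from
$[1,\infty)$ onto $[1,p')$.

\begin{lemma}\label{lem:star}
Some Young function $\Theta\in B_s$ satisfies~\eqref{Eup} if and only if
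$\Psi_0\in B_{s^*}$. In that case one can take
$\Theta(t)=\Psi_0(t^{s/s^*})$.
\end{lemma}

\begin{proof}
Let $\Theta\in B_s$ satisfy~\eqref{Eup}. Then $1/\Psi_0^{-1}$ is the
product of $(\Theta^{-1})^{1/p}/\Psi_0^{-1}\in L^{p'}(1,\infty)$ and
$(\Theta^{-1})^{-1/p}\in L^{ps}(1,\infty)$. By H\"older's inequality
and~\eqref{Bs}, $\Psi_0\in B_{s^*}$. Conversely, if
$\Theta(t)=\Psi_0(t^{s/s^*})$, then $(\Theta^{-1})^{-s}$ and the integrand
in~\eqref{Eup} both equal $(\Psi_0^{-1})^{-s^*}$, and~\eqref{Bs} applies.
\end{proof}

\begin{remark}\label{rem:ACM}
If $s=(q_0/p)'$, then $s^*=q_0'$. So the Young function in
Theorem~\ref{thm:ACM} satisfies~\eqref{E}, and that theorem is a special
case of Theorem~\ref{thm:classes}(a).
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:largest}]
Suppose first that $RH_{\Psi_0}=RH_{s^*}$ for some $1\le s<\infty$. By
Corollary~\ref{cor:classical}(b), $\Psi_0\notin B_{s^*}$, while
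$\Psi_0\in B_{(s+\eta)^*}$ for all $\eta>0$. Lemma~\ref{lem:star} gives
$\Theta\in B_{s+\eta}$ satisfying~\eqref{Eup}, so
$RH_{s+\eta}\subset RH_\Theta\subset W_p$. Hence $RH_s\subset W_p$ by
Gehring's lemma.

If $RH_\Psi\subset W_p$, then each $\Gamma_{\eps,\Psi}$
satisfies~\eqref{Eup}, and so by Lemma~\ref{lem:star} it is not in $B_s$.
By Corollary~\ref{cor:classical}(a) and Theorem~\ref{thm:gehring},
$RH_\Psi\subset RH_s$. So $RH_s$ is the largest class. (When $s=1$ it is
the class of $t\log(e+t)$, by Corollary~\ref{cor:classical}(b).)

\smallskip

Conversely, suppose that $RH_\Psi$ is the largest class. We first show that
it is classical. Let $\gamma_m=\Gamma_{1/m,\Psi}^{-1}$, $m\ge1$, and write
\[ I(\gamma)=\int_1^\infty\frac{\gamma(t)^{p'-1}}{\Psi_0^{-1}(t)^{p'}}\,dt.
\]
The functions $\gamma_m$ increase with $m$, and $I(\gamma_m)<\infty$ by
Theorem~\ref{thm:classes}(b). By dominated convergence we can choose
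$0<\eta_m\le4^{-m}$ such that $\varphi_m(t)=m\min(\gamma_m(t),\eta_mt)$
satisfies $I(\varphi_m)\le2^{-mp'}$.

Let $\varphi=\sum_m\varphi_m$. Then $I(\varphi)<\infty$, by Minkowski's
inequality if $p'\ge2$ and by subadditivity if $p'<2$. The function
$\varphi$ is continuous, concave and strictly increasing, $\varphi(0)=0$,
and $\varphi(t)=o(t)$ by dominated convergence. Since
$\varphi_m=m\gamma_m$ for large $t$ and the $\gamma_m$ increase, we have
$\varphi(t)/\gamma_m(t)\to\infty$ as $t\to\infty$, for every $m$.

Thus $\Phi^{-1}=\varphi/\varphi(1)$ defines a Young function $\Phi$ that
satisfies~\eqref{Eup}. By Theorem~\ref{thm:gehring}, \eqref{incl} and
Theorem~\ref{thm:classes}(a),
\[ RH_\Psi=\bigcup_mRH_{\Gamma_{1/m,\Psi}}\subset RH_\Phi\subset W_p, \]
and so $RH_\Phi=RH_\Psi$. For each $\eps$, the weight $\omega_{\eps,\Phi}$
therefore lies in $RH_{\Gamma_{1/m,\Psi}}$ for some $m$. By
Lemma~\ref{lem:omega},
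\[ \Gamma_{\eps,\Phi}^{-1}(t)\lesssim\gamma_m(t)=o(\Phi^{-1}(t)),
\qquad t\to\infty. \]
Corollary~\ref{cor:classical}(c) now shows that $RH_\Psi=RH_\Phi=RH_s$ for
some $1\le s<\infty$.

By Corollary~\ref{cor:classical}(b), $\Phi\in B_{s+\eta}$ for all $\eta>0$.
So $\Psi_0\in B_{(s+\eta)^*}$ for all $\eta>0$, by Lemma~\ref{lem:star}. If
$\Psi_0$ were in $B_{s^*}$, the same lemma would give $\Theta\in B_s$ with
$RH_\Theta\subset W_p$. Then $RH_\Theta\subset RH_s$, contrary to
Corollary~\ref{cor:classical}(a). Hence $\Psi_0\notin B_{s^*}$, and
$RH_{\Psi_0}=RH_{s^*}$ by Corollary~\ref{cor:classical}(b).
\end{proof}

\end{document}
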